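# A short proof of the convergence of critical Ising interfaces in multiply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izyurov proved that a critical Ising interface in a finitely connected domain with $2k$ marked boundary points converges to SLE$_3$ with a Pfaffian partition function. We give a shorter proof from the same lattice input. One gluing estimate gives all the regularity we need. One residue computation then turns ratios of partition functions into the martingale problem for the driving function, which gives both tightness and the limit.

## 1. Introduction

**Known results.** Convergence of the chordal Ising interface to SLE$_3$ is due to Chelkak, Duminil-Copin, Hongler, Kemppainen and Smirnov [CDHKS], building on [CS]. Izyurov [Iz, Theorem 1.1] treated arbitrary finitely connected domains with $2k$ marked points. He starts from the convergence of the spinor observables of Chelkak and Izyurov [CI] and follows the scheme of [LSW] and [Zh]. A multipoint observable is expanded over mesoscopic time steps with a uniform third-order error, and the conclusion comes from Skorokhod embedding.

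The theorem was extended to other boundary conditions in [CHI, Corollary 1.5], and the techniques of [Iz] and [CHI] were applied to annuli in [FWY]. In simply connected domains there are also proofs [CDHKS, Ka] that combine explicit observables with the precompactness theory of [KS], which needs crossing estimates. For general finitely connected domains, the proof in [Iz] is the simplest that I know of.

**What is new.** The theorem is Izyurov's. The proof differs from his in three ways.

1. The only lattice martingales are ratios of positive partition functions, as in [HK]. Analytic continuation is done in the continuum, so no complex observable has to be followed along the discrete curve.
2. A single estimate (Lemma 3), proved by a short normal families argument, controls the dependence on the domain. It replaces the boundary perturbation analysis of [Iz, Lemmas 3.7–3.9].
3. An exact residue identity (Proposition 7) produces the generator of the limiting process. It replaces the spinors with higher poles, the variational formulae, the extraction of coefficients and the relabelling of marked points [Iz, Lemmas 3.3–3.6, 3.10]. It also gives tightness, so neither Skorokhod embedding nor crossing estimates are needed.

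No lemma of [Iz] is assumed. Two of its ideas are kept and proved again: the non-vanishing of the Pfaffian (Lemma 2) and the replacement of a slit graph by a discrete domain (Lemma 5). The only Ising results we quote are (I1) and (I2) below. They come from [CI] and are also quoted in [Iz].

## 2. Statement and input

### The model

A *discrete domain* $\Omega^\delta$ is a finite connected set of faces of $\delta\mathbb Z^2$, with their vertices and their sides, the *inner edges*. The other half-edges at these vertices are the *boundary edges*. A configuration $S$ consists of given boundary edges $a_1^\delta,\dots,a_{2k}^\delta$ and some inner edges, such that all vertices have even degree. Its weight is $(\sqrt2-1)^{|S|}$. The total weight is denoted $\mathcal Z(\Omega^\delta;a_1^\delta,\dots,a_{2k}^\delta)$.

The interface $\gamma$ starts at $a_1^\delta$ and follows $S$. At a vertex of degree four it turns left or right, by any rule that depends on its past trajectory and on independent randomness. (Rules that inspect the unexplored configuration destroy the domain Markov property, on which both [Iz, Proposition 2.3] and our proof rest.) As usual, we thicken $\Omega^\delta$ slightly and round the corners of $\gamma$, so that $\gamma$ is a simple curve in a planar domain.

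Assume that $(\Omega^\delta,a_1^\delta,\dots,a_{2k}^\delta)\to(\Omega,a_1,\dots,a_{2k})$ in the Carathéodory sense, with $\Omega$ finitely connected. Assume also that the convergence is *regular* at $a_2,\dots,a_{2k}$: in fixed neighbourhoods of these points, $\partial\Omega^\delta$ is a horizontal or vertical segment. No regularity is assumed elsewhere.

Let $\varphi:\Omega\to\Lambda$ be conformal, where $\Lambda\subset\mathbb H$ is bounded by $\mathbb R$ and finitely many disjoint analytic Jordan curves. Put $x_j=\varphi(a_j)$, with $x_1\in\mathbb R$. Let $\varphi^\delta:\Omega^\delta\to\Lambda^\delta$ be maps of the same kind, with $\varphi^\delta\to\varphi$ locally uniformly and $\partial\Lambda^\delta\to\partial\Lambda$ in $C^2$. Let $W^\delta$ be the driving function of $\varphi^\delta(\gamma)$ for the Loewner equation
$$\partial_tg_t=\frac2{g_t-W_t}.$$

### Spinors

Use the double cover that branches around exactly those boundary components that carry an odd number of marked points. A *spinor* is a function on the cover that changes sign between the sheets. Let $\tau_z$ be the unit tangent to the boundary, with the domain on its left. Each marked point comes with a fixed lift and a fixed choice of $\sqrt\tau$.

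Call a holomorphic spinor $F$ *admissible* if it is continuous up to the boundary except for finitely many simple poles, satisfies $F\sqrt\tau\in\mathbb R$ there, and is $O(1/z)$ at infinity. Such a spinor extends across the boundary by reflection. For a boundary point $a$, put
$$F[a]=\sqrt{\tau_a}\cdot(\text{constant term of the Laurent series of }F\text{ at }a).$$

Let $f_a=f^\Lambda_a$ be the admissible spinor whose only pole is $\sqrt{\tau_a}/(z-a)$. It exists by [CI, Section 3]. Under a conformal map $\psi$,
$$f_a^\Lambda=|\psi'(a)|^{1/2}\,(\psi')^{1/2}\,f^{\psi(\Lambda)}_{\psi(a)}\circ\psi .$$
This rule also defines $f_a$ in rough domains, up to a constant factor if the boundary is rough at $a$. The partition function is
$$Z(\Lambda;x_1,\dots,x_{2k})=\operatorname{Pf}\big(f_{x_i}[x_j]\big)_{i,j=1}^{2k}.$$
For a hull $K$ with hydrodynamically normalized map $g_K$, put $\Lambda_K=g_K(\Lambda\setminus K)$ and
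$$D(K,w)=3\,\partial_w\log\big|Z(\Lambda_K;w,g_K(x_2),\dots,g_K(x_{2k}))\big|.$$

Fix a cross-cut $\beta$ of $\Lambda$ that separates $x_1$ from the other marked points, the other boundary components and $\infty$. Let $T^\delta$ be the time at which $\varphi^\delta(\gamma)$ hits $\beta$.

**Theorem** ([Iz, Theorem 1.1])**.** *Let $B$ be a standard Brownian motion. The equation*
$$W_t=x_1+\sqrt3\,B_t+\int_0^tD(K_{t'},W_{t'})\,dt', \tag{1}$$
*where $K_t$ are the hulls driven by $W$, has a unique strong solution up to the time $T_\beta$ at which the hull hits $\beta$. The processes $W^\delta$ and $W$ can be coupled so that*
$$\sup_{t\le T^\delta\wedge T_\beta}|W_t^\delta-W_t|\to0\quad\text{in probability as }\delta\to0 .$$

### The input

For each discrete domain with a double cover, [CI] constructs a real antisymmetric function $G(a,b)$ of two boundary edges, namely the normalized boundary value of the spinor observable. It has two properties.

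**(I1)** [CI, Propositions 5.6 and 5.8]. For the cover specified above,
$$\mathcal Z(\Omega^\delta;a_1^\delta,\dots,a_{2k}^\delta)=c\,\big|\operatorname{Pf}\big(G(a_i^\delta,a_j^\delta)\big)\big|,$$
where $c>0$ depends only on the discrete domain and the cover.

**(I2)** [CI, Theorem 3.13 and Lemma 4.8]. For any Carathéodory convergent sequence $(\Omega^\delta,a^\delta)\to(\Omega,a)$ there are real numbers $\nu_a=\nu_a(\delta)$ such that $\nu_aG(a^\delta,b^\delta)\to f_a[b]$ whenever $b^\delta\to b\ne a$ and the convergence is regular at $b$.

## 3. Two facts about spinors

**Lemma 1.** *An admissible spinor without poles is zero. Moreover, $f_a[b]=-f_b[a]$ for all $a,b$. In particular, $f_a[a]=0$.*

*Proof.* If $F$ has no poles, then $\int_{\partial\Lambda}|F|^2|dz|=\int_{\partial\Lambda}F^2dz=0$.

The differential $f_af_b\,dz$ is single-valued and real along the boundary. It therefore extends meromorphically to the Schottky double of $\Lambda$. The sum of its residues is $f_a[b]+f_b[a]$, and this sum must vanish. ∎

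**Lemma 2.** $Z(\Lambda;x_1,\dots,x_{2k})\neq0$.

*Proof* (after [Iz, Lemma 3.1]). After a Möbius map we may assume that $\Lambda$ is bounded. Let $P_j$ be the Pfaffian with $x_1$ and $x_j$ omitted, and put
$$H=\sum_{j\ge2}(-1)^{j+1}P_jf_{x_j}.$$
This spinor does not depend on the position of $x_1$. Expansion along the first row gives $H[x_1]=Z$. It also gives $H[x_j]=0$ for $j\ge2$, since this is a Pfaffian with two equal rows.

We claim that $H\not\equiv0$ implies $Z\ne0$. Since $H[x_j]=0$, the function $H^2$ has no residues. So $h=\operatorname{Im}\int H^2dz$ is constant on each boundary component and single-valued. At each pole it blows up like a positive multiple of the Poisson kernel. Its inner normal derivative is $|H|^2$.

Let $\ell$ be a component on which the constant is smallest. By the minimum principle and Hopf's lemma, $H$ has no zeros on $\ell$. In particular, each $x_j\in\ell$ with $j\ge2$ is a true pole. The real function $H\sqrt\tau$ therefore changes sign along $\ell$ exactly at these points. On the other hand, one turn around $\ell$ multiplies $H\sqrt\tau$ by $-(-1)^N$, where $N$ is the number of all marked points on $\ell$. The two parities agree only if $x_1\in\ell$. Hence $Z=H[x_1]\ne0$, as claimed.

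So the vanishing of $Z$ is unaffected by moving $x_1$, and by antisymmetry the same is true of every marked point. If $Z$ vanishes once, it thus vanishes on a product of small arcs. Continue analytically in $x_1$ and take the residue at $x_2$. This shows that the Pfaffian of $x_3,\dots,x_{2k}$ vanishes on the product of the remaining arcs. Repeating, we find that the empty Pfaffian, which equals $1$, vanishes. ∎

## 4. Dependence on the hull

Let $U$ be the part of $\mathbb H$ cut off by $\beta$, and let $\widehat U$ be the union of $\overline U$ and its mirror image in $\mathbb R$. For a hull $K\subset\overline U$, the map $g=g_K$ extends conformally to $\mathbb C\setminus\widehat U$. Write
$$g^*u=\sqrt{g'}\;u\circ g,\qquad\text{with }\sqrt{g'}\to1\text{ at }\infty .$$

Let $C_r$, $1\le r\le5$, be level curves of the exterior Riemann map of $\widehat U$, growing with $r$. Choose them so close to $\widehat U$ that the holes of $\Lambda$ and the points $x_2,\dots,x_{2k}$ lie outside $C_5$. Let $E_r$ be the part of $\overline\Lambda$ on or outside $C_r$. Let $I_r=I_r(K)$ be the closed region inside $g(C_r)$.

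Define
$$\mathcal X=\{(K,w):K\subset\overline U,\ w\in\mathbb R\setminus g_K(\mathbb C\setminus\widehat U)\},\qquad d(K,\tilde K)=\max_{C_1}|g_K-g_{\tilde K}| .$$
With the metric $d+|w-\tilde w|$, the space $\mathcal X$ is compact, by the theorems of Montel, Carathéodory and Hurwitz. It contains the pair $(K_t,W_t)$ of any Loewner chain as long as $K_t\subset\overline U$. By compactness, $|g'|^{\pm1}$ and $|g-w|^{-1}$ are uniformly bounded between $C_1$ and $C_5$. Constants $c$ below are uniform over $\mathcal X$.

**Lemma 3 (gluing).** *Fix $1\le r<r'\le5$, and let $Q$ be the part of $E_r$ on or inside $C_{r'}$. Let $F$ be admissible on $E_r$ with no poles, no condition being imposed on $C_r$. Let $u$ be holomorphic on $I_{r'}$ and real on $\mathbb R$. Then*
$$\sup_{E_r}|F|+\sup_{I_{r'}}|u|\le c\,\sup_Q|F-g^*u| .$$

*Proof.* Otherwise there are $K_n,F_n,u_n$ for which the left side equals $1$ and $\sup_Q|F_n-g_n^*u_n|\to0$. By compactness, reflection and Montel's theorem, we may assume that $K_n\to K$ and that, for every $\rho\in(r,r')$, we have $F_n\to F$ uniformly on $E_\rho$ and $u_n\to u$ uniformly on $I_\rho(K)$.

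Between $C_r$ and $C_{r'}$ we have $F=g^*u$. So $u$ and $(g^{-1})^*F$ glue to an admissible spinor on $\Lambda_K$ without poles. It is zero by Lemma 1. Thus $F_n\to0$ on $E_\rho$ and $u_n\to0$ on $I_\rho(K_n)$, uniformly.

Since $F_n-g_n^*u_n\to0$ on $Q$, it follows that $F_n\to0$ on the rest of $E_r$ and $u_n\to0$ on the rest of $I_{r'}(K_n)$. This contradicts the normalization. ∎

For $(K,w)\in\mathcal X$, carry the cover, the lifts and the roots $\sqrt\tau$ to $\Lambda_K$ by $g$. Inside $g(C_5)$, fix a sheet and take $\sqrt\tau=1$. Put
$$u_1=f^{\Lambda_K}_w,\qquad u_j=|g'(x_j)|^{1/2}f^{\Lambda_K}_{g(x_j)}\quad(j\ge2),\qquad F_j=g^*u_j .$$
For $j\ge2$, the function $u_j$ extends holomorphically to $I_5$, and $F_j$ has the same principal part at $x_j$ as $f^\Lambda_{x_j}$.

Let $A=A(K,w)$ be the matrix with zero diagonal whose other entries are
$$A_{i1}=u_i[w],\qquad A_{ij}=F_i[x_j]\quad(j\ge2).$$
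It is the matrix defining $Z(\Lambda_K;w,g(x_2),\dots,g(x_{2k}))$, with row and column $j$ multiplied by $|g'(x_j)|^{1/2}$ for each $j\ge2$. By Lemmas 1 and 2 it is antisymmetric and invertible. Write $A^{-1}=(\alpha_{ij})$.

**Lemma 4.** *Let $j\ge2$.*

(a) *The spinors $F_1$ and $F_j-f^\Lambda_{x_j}$ are uniformly bounded on $E_1$, and $u_j$ is uniformly bounded on $I_5$.*

(b) *If $d=d(K,\tilde K)$ is small, then $\sup_{E_2}|F_j-\tilde F_j|+\sup_{I_4}|u_j-\tilde u_j|\le c\,d$.*

(c) *The quantities $A$, $A^{-1}$ and $u_j'(w)$ are bounded Lipschitz functions on $\mathcal X$.*

*Proof.* (a) Apply Lemma 3 with $(r,r')=(1,5)$ to the pairs
$$\big(F_1,\ u_1-(\,\cdot-w)^{-1}\big)\qquad\text{and}\qquad\big(F_j-f^\Lambda_{x_j},\ u_j\big).$$
The differences $F-g^*u$ are $\sqrt{g'}/(g-w)$ and $-f^\Lambda_{x_j}$, which are bounded on $Q$.

(b) Apply Lemma 3 with $(r,r')=(2,4)$ to $(F_j-\tilde F_j,\ u_j-\tilde u_j)$. The difference is $g^*\tilde u_j-\tilde g^*\tilde u_j$. It is $O(d)$ on $Q$, because $g-\tilde g$ and $g'-\tilde g'$ are $O(d)$ there and $\tilde u_j$ is bounded on the larger set $I_5(\tilde K)$.

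(c) By antisymmetry, the entries of $A$ involve only $F_j$ and $u_j$ with $j\ge2$. The claims for $A$ and $u_j'(w)$ follow from (a), (b) and Cauchy's estimates. Finally, $\det A$ is continuous and non-zero on the compact space $\mathcal X$. ∎

### The dual basis

Define
$$m_s=\sum_i\alpha_{si}u_i,\qquad M_s=g^*m_s=\sum_i\alpha_{si}F_i .$$
For $s\ge2$ we have $m_s[w]=(A^{-1}A)_{s1}=0$. Hence, for some number $q_s$,
$$-m_s(\zeta)=\frac{\alpha_{1s}}{\zeta-w}+q_s(\zeta-w)+O\big((\zeta-w)^2\big). \tag{2}$$

Recall Cramer's rule for Pfaffians. If an antisymmetric matrix $A'$ differs from $A$ only in row and column $s$, then
$$\operatorname{Pf}A'/\operatorname{Pf}A=\sum_i\alpha_{si}A'_{is}.$$
For $s=1$, it says that $m_1(w')$ is the factor by which $Z$ changes when $w$ moves to $w'$. Thus
$$m_1=\sum_{s\ge2}\alpha_{1s}u_s,\qquad m_1(w)=1,\qquad 3m_1'(w)=D(K,w). \tag{3}$$

For $s\ge2$ and $y\in\partial\Lambda$ near $x_s$, let $A^y$ be the matrix $A$ formed with $y$ in place of $x_s$. The rule gives
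$$M_s[y]=\operatorname{Pf}A^y/\operatorname{Pf}A. \tag{4}$$
This ratio is continuous on $\mathcal X$ by Lemma 4(c). It is positive, since it never vanishes and equals $1$ at $y=x_s$.

### Equation (1) is well posed

By (3) and Lemma 4(c), $D$ is bounded and Lipschitz on $\mathcal X$. For chains with hulls in $\overline U$, Loewner's equation on $C_1$ and Gronwall's lemma give
$$d(K_t,K_{t'})\le c\,|t-t'|,\qquad d(K_t,\tilde K_t)\le c\max_{[0,t]}|W-\tilde W| . \tag{5}$$
So the drift in (1) is a bounded, non-anticipating, Lipschitz functional of the driving function. The same holds for a slightly larger cross-cut, which leaves room for Picard iteration on short time intervals. Hence (1) has exactly one solution up to $T_\beta$ for every continuous path $B$, and this solution is adapted.

## 5. The lattice martingales

Reveal $\gamma$ one edge at a time. At the current vertex $\gamma_n$, first decide which way the rule would turn if the degree were four. Then test the untested inner edges at $\gamma_n$ in order, starting from that side, and follow the first one that lies in $S$.

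Let $\Gamma_n$ be the graph of inner edges still untested on arrival at $\gamma_n$. Given the exploration so far, the rest of $S$ is the same model on $\Gamma_n$, with the source $a_1^\delta$ moved to $\gamma_n$. Let $n(t)$ be the step during which time $t\wedge T^\delta$ is reached. Let $\mathcal F_t$ be generated by the exploration through that step.

To use (I1) and (I2), we replace $\Gamma_n$ by a discrete domain.

**Lemma 5.** *For small $\delta$ and $n\le n(T^\delta)$, there are a discrete domain $\Omega_n$ and a boundary edge $e_n$ with the following properties.*

(a) *For all boundary edges $b_j$ near $a_j$,*
$$\mathcal Z(\Gamma_n;\gamma_n,b_2,\dots,b_{2k})=c_n\,\mathcal Z(\Omega_n;e_n,b_2,\dots,b_{2k}),$$
*where $c_n>0$ does not depend on the $b_j$.*

(b) *Suppose that $(K^\delta_t,W^\delta_t)\to(K,w)$ along some sequence of meshes $\delta\to0$, explorations and times $t\le T^\delta$. Then $(\Omega_{n(t)},e_{n(t)})$ converges in the Carathéodory sense to $\Omega'=\varphi^{-1}(\Lambda\setminus K)$, marked at the prime end $a'=(g_K\circ\varphi)^{-1}(w)$.*

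*Proof.* Call a face *dead* if it lies outside $\Omega^\delta$ or has a tested side. Let $\Omega_n$ be the edge-connected component of the remaining faces that contains the faces near $a_2$. For small $\delta$ it contains the faces near each of $a_2,\dots,a_{2k}$, and any fixed compact subset of $\varphi^{-1}(\Lambda\setminus\overline U)$. In particular, it separates the complementary components of $\Omega^\delta$ from one another.

Edges are tested in cyclic order, starting next to the incoming edge. By induction, each dead face is therefore joined to the outside of $\Omega^\delta$ by a dual path that crosses no edge of $\Gamma_n$. So such paths join any two dead faces in the same component of $\mathbb C\setminus\Omega_n$.

(a) No path in $\Gamma_n$ that avoids the edges of $\Omega_n$ can join two distinct vertices of $\Omega_n$. Indeed, a minimal such path would cut a component of $\mathbb C\setminus\Omega_n$ in two, with all its dead faces on one side. The faces on the other side would then belong to $\Omega_n$.

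Thus each component of the rest of $\Gamma_n$ meets $\Omega_n$ in at most one vertex. The component of $\gamma_n$ meets it at a vertex $v_n$, possibly $\gamma_n$ itself. Let $e_n$ be an edge by which a continuation of $\gamma$ first reaches $v_n$; if $v_n=\gamma_n$, take the current edge. Parity determines the odd vertices of $S$ in each component. The partition function therefore factorizes as stated.

(b) The domain $\Omega_n$ lies in the slit domain $\Omega^\delta\setminus\gamma[0,t]$, which converges to $\Omega'$. It also eventually contains each compact subset of $\Omega'$. Hence $\Omega_n\to\Omega'$.

It remains to locate $e_n$. Put $\psi^\delta=g_t\circ\varphi^\delta$. Each dead face is joined to the complement of the slit domain by a *short path*, meaning one of length $O(\delta)$ that avoids $\Gamma_n$. By Beurling's estimate, the images of short paths under $\psi^\delta$ have spherical diameter $o(1)$.

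Suppose $v_n\ne\gamma_n$. Turn about $v_n$ from $e_n$, in each direction, to the last face before an edge of $\Omega_n$. Both faces are dead. Short paths from $v_n$ through them form a cross-cut of the slit domain that meets $\Gamma_n$ only at $v_n$. It separates $e_n$, and hence the tip of $\gamma$, from $\Omega_n$. So $\psi^\delta(v_n)-W_t^\delta\to0$. This also holds when $v_n=\gamma_n$.

Finally, take any small semicircle about $w$. Its preimage under $\psi^\delta$ contains a cross-cut of $\Omega_n$ through the preimage of its top point. Prolonging the two ends by short paths shows that this cross-cut eventually separates $v_n$ from any fixed point of $\Omega'$ whose image lies outside the semicircle. This means that $e_n\to a'$. ∎

From now on all processes are stopped at $T^\delta$, which is at most a constant $t_*$. For an adapted process $X$, put
$$\|X\|_*=\sup\big|\mathbb E[\xi\,(X_{\sigma'}-X_\sigma)]\big| .$$
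The supremum is over stopping times $\sigma\le\sigma'$ with finitely many values, and over $\mathcal F_\sigma$-measurable $\xi$ with $|\xi|\le1$. This seminorm vanishes on martingales and is at most $2\sup|X|$.

We regard the functions of Section 4 as processes by evaluating them at $(K_t^\delta,W_t^\delta)\in\mathcal X$. They are always computed from the fixed domain $\Lambda$.

**Proposition 6.** *For each $s\ge2$, $\ \sup_{z\in C_3}\|M_s(z)\|_*\to0$ as $\delta\to0$.*

*Proof.* Let $b^\delta\to b$, where $b$ lies on the straight piece of boundary near $a_s$. Put
$$N_n=\frac{\mathcal Z(\Gamma_n;\gamma_n,a_2^\delta,\dots,b^\delta,\dots,a_{2k}^\delta)}{\mathcal Z(\Gamma_n;\gamma_n,a_2^\delta,\dots,a_s^\delta,\dots,a_{2k}^\delta)} .$$
Split both sums according to the next step. The terms of the denominator are proportional to the transition probabilities. The same steps are possible in the numerator, because $a_s^\delta$ and $b^\delta$ remain connected by untested edges. So $N_n$ is a martingale, and $N_{n(t)}$ is an $\mathcal F_t$-martingale.

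We claim that, uniformly over explorations and times,
$$N_{n(t)}-|\varphi'(b)/\varphi'(a_s)|^{1/2}\,M_s[\varphi(b)]\longrightarrow0. \tag{6}$$
By compactness of $\mathcal X$, it suffices to check this along sequences as in Lemma 5(b). By Lemma 5(a) and (I1), $N_n$ is the absolute value of a ratio of two Pfaffians of the function $G$ in $\Omega_n$.

To compare the normalizations in (I2), choose one more regular point $b_0$ at which none of the spinors $f_{a_2},\dots,f_{a_{2k}}$ of $\Omega'$ vanishes. Apply (I2) to both sides of $G(a_j^\delta,b_0^\delta)=-G(b_0^\delta,a_j^\delta)$. With Lemma 1, this gives $\nu_{a_j}/\nu_{b_0}\to1$ for $j\ge2$.

After multiplication by $\nu_{a'}\nu_{b_0}^{\,k-1}$, the two Pfaffians therefore converge to the corresponding values of $Z$ in $\Omega'$. These are non-zero by Lemma 2. Conformal covariance, together with (4) and the continuity and positivity of that ratio, now gives (6).

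Hence $\|M_s(y)\|_*\to0$ for every $y$ in an arc of $\partial\Lambda$. For each $\delta$ choose any $\sigma,\sigma',\xi$ as above, and consider
$$z\longmapsto\mathbb E\big[\xi\,\big(M_s(z)_{\sigma'}-M_s(z)_\sigma\big)\big].$$
By Lemma 4 and reflection, these spinors are holomorphic and locally uniformly bounded on a fixed connected neighbourhood of $E_2\cup C_3$, away from the marked points. They tend to zero on the arc. By Vitali's theorem they tend to zero uniformly on $C_3$. The choices were arbitrary, so the proposition follows. ∎

## 6. The martingale problem

We need one property of the seminorm. If $\Phi$ is adapted and Lipschitz in time, with $|\Phi|,|\dot\Phi|\le L$, then
$$\Big\|X\Phi-\int_0^{\cdot}X\dot\Phi\,dt\Big\|_*\le L(1+t_*)\,\|X\|_* . \tag{7}$$
Indeed, the increment of this process between $\sigma$ and $\sigma'$ equals
$$(X_{\sigma'}-X_\sigma)\Phi_\sigma+\int_0^{t_*}(X_{\sigma'\vee t}-X_t)\,\dot\Phi_t\mathbf 1_{\sigma\le t<\sigma'}\,dt ,$$
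and $\xi\dot\Phi_t\mathbf 1_{\sigma\le t<\sigma'}$ is $\mathcal F_t$-measurable when $\dot\Phi$ is taken as the left derivative.

**Proposition 7.** *Write $W=W^\delta$. There are uniformly bounded adapted processes $V=V^\delta$ such that, for every polynomial $p$,*
$$\Big\|\,p(W)-\int_0^{\,\cdot\,\wedge T^\delta}\Big(\tfrac32p''(W)+D\,p'(W)+V\,p(W)\Big)dt\,\Big\|_*\longrightarrow0 . \tag{8}$$

*Proof.* Let $\langle F,\Phi\rangle=\frac1{2\pi i}\oint_{C_3}F\Phi\,dz$, with $C_3$ oriented clockwise. If $v$ is holomorphic on $I_3$ except for a pole at $W_t$, the substitution $\zeta=g_t(z)$ gives
$$\langle M_s,g_t^*v\rangle=-\operatorname*{Res}_{\zeta=W_t}m_sv. \tag{9}$$

For $s\ge2$, take the test functions
$$\chi_s=p\,u_s,\qquad\Phi_s=g_t^*\chi_s=p(g_t)\,F_s .$$
By Lemma 4 and (5), $\Phi_s$ is bounded and Lipschitz in $t$ on $C_3$, uniformly in $\delta$. Apply (7) at each $z\in C_3$, integrate over $z$, and sum over $s$. By Proposition 6,
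$$\Big\|\sum_{s\ge2}\langle M_s,\Phi_s\rangle-\int_0^{\cdot}\sum_{s\ge2}\langle M_s,\dot\Phi_s\rangle\,dt\Big\|_*\to0 .$$

We compute the two sums. By (9), (2) and (3), the first is
$$\sum_{s\ge2}\alpha_{1s}u_s(W)\,p(W)=p(W).$$

For the second, note that $u_s$ is Lipschitz in $t$ inside $I_4$, by Lemma 4(b) and (5). For almost every $t$ it is therefore differentiable in $t$ at a countable dense set of points. By Vitali's theorem it is then differentiable throughout the interior of $I_4$, with a holomorphic derivative $\dot u_s$. For almost every $t<T^\delta$, Loewner's equation gives
$$\dot\Phi_s=g_t^*\Big(p\,\dot u_s+\frac{2\chi_s'}{\zeta-W}-\frac{\chi_s}{(\zeta-W)^2}\Big).$$
By (9) and (2), with all functions evaluated at $W$,
$$\langle M_s,\dot\Phi_s\rangle=\alpha_{1s}\big(p\,\dot u_s+2\chi_s''-\tfrac12\chi_s''\big)-q_s\chi_s .$$

Sum over $s$ and use $\sum_s\alpha_{1s}\chi_s=p\,m_1$. By (3), the result is
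$$\tfrac32(p\,m_1)''+p\sum_{s\ge2}(\alpha_{1s}\dot u_s-q_su_s)=\tfrac32p''+D\,p'+V\,p,$$
where
$$V=\tfrac32m_1''+\sum_{s\ge2}(\alpha_{1s}\dot u_s-q_su_s)$$
does not depend on $p$. The case $p=1$ shows that $V=\sum_s\langle M_s,\dot F_s\rangle$, which is bounded. ∎

We will not need to compute $V$, since the case $p=1$ of (8) removes it in the limit.

## 7. Proof of the theorem

**Tightness.** The processes $W^\delta$, $D$ and $V$ are uniformly bounded. For $\sigma'=\sigma+\varepsilon$, write
$$(W_{\sigma'}-W_\sigma)^2=(W_{\sigma'}^2-W_\sigma^2)-2W_\sigma(W_{\sigma'}-W_\sigma).$$
Applying (8) with $p(w)=w^2$ and $p(w)=w$ gives
$$\mathbb E\big(W^\delta_{\sigma+\varepsilon}-W^\delta_\sigma\big)^2\le c\,\varepsilon+o(1)\qquad(\delta\to0),$$
uniformly in $\varepsilon$ and in stopping times $\sigma$ with finitely many values. By Aldous's criterion [Bi, Theorem 16.10], bounded processes with this property are tight along any sequence $\delta\to0$. Since the paths are continuous, tightness holds in the uniform topology.

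The processes $Y^\delta_t=\int_0^{t\wedge T^\delta}V\,dt'$ are uniformly Lipschitz. So every sequence $\delta\to0$ has a subsequence along which, on a suitable probability space,
$$(W^\delta,Y^\delta,T^\delta)\to(W^0,Y,T)\quad\text{almost surely},$$
uniformly in time.

**Identification.** Loewner maps depend continuously on the driving function, and $\mathcal X$ is compact. Hence the chain driven by $W^0$ stays in $\mathcal X$ up to time $T$, and the drifts converge boundedly to $D(K^0_t,W^0_t)$.

In (8), take deterministic times and let $\xi$ be a bounded continuous function of the past. In the limit,
$$p(W^0_t)-\int_0^{t\wedge T}\Big(\tfrac32p''(W^0)+D\,p'(W^0)\Big)dt'-\int_0^tp(W^0)\,dY$$
is a martingale for the filtration generated by $(W^0_t,Y_t,t\wedge T)$.

For $p=1$, this says that $Y$ is a continuous martingale of finite variation. So $Y=0$. For $p(w)=w$ and $p(w)=w^2$, it then says that
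$$W^0_t-x_1-\int_0^{t\wedge T}D\,dt'$$
is a continuous martingale with quadratic variation $3(t\wedge T)$. By Lévy's theorem it equals $\sqrt3B_{t\wedge T}$, for a Brownian motion $B$ on an extension of the probability space.

**Coupling.** Let $W$ be the solution of (1) driven by this $B$. By pathwise uniqueness, $W^0_t=W_{t\wedge T}$ for $t\le T_\beta$. Therefore
$$\sup_{t\le T^\delta\wedge T_\beta}|W^\delta_t-W_t|\le\sup_t|W_t^\delta-W_t^0|+\sup_{t\le T^\delta\wedge T_\beta}|W_{t\wedge T}-W_t| .$$
The first term tends to zero almost surely. So does the second, because $T^\delta\to T$ and $W$ is continuous on $[0,T_\beta]$.

Thus every sequence $\delta\to0$ has a subsequence along which the infimum over couplings of
$$\mathbb E\Big[1\wedge\sup_{t\le T^\delta\wedge T_\beta}|W_t^\delta-W_t|\Big]$$
tends to zero. Hence this infimum tends to zero as $\delta\to0$, which proves the theorem. ∎
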